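\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}^W}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\Ch}{\hat{\mathcal{C}}}

\begin{document}

\title[Asymptotics of Orthogonal Polynomials: A Short Proof]
{A Short Proof of the Asymptotic Formula for Orthogonal
Polynomials with Hyperoctahedral Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of van Diejen's large-degree
asymptotics for hyperoctahedral orthogonal polynomials with a
factorized analytic weight. His two error bounds both follow from a
single inequality, which is stronger than either and requires no
orthogonality between polynomials with incomparable degrees. For the
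Koornwinder-Macdonald polynomials the resulting error is
$O(q^{m(\lambda)})$, where $m(\lambda)$ is the smallest gap of the
partition $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Orthogonal polynomials for a sufficiently regular weight on an
interval behave at large degree like a sum of two plane waves, whose
amplitudes are found by factorizing the weight \cite{sze}. The
Askey-Wilson polynomials are a well-known example \cite{ism-wil}. In
several variables their role is taken over by the polynomials of
Macdonald \cite{mac} and Koornwinder \cite{koo}, and the two waves
become a sum over a Weyl group. Asymptotic formulas of this kind are
due to Ruijsenaars \cite{rui} in type $A$, and to van Diejen for
reduced root systems \cite{die:reduced} and in type $BC$ \cite{die};
see also \cite{die:koornwinder}, and \cite{die:scattering} for an
application to scattering theory.

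This note concerns the main result of \cite{die}. It says that the
$L^2$-distance from the normalized polynomial $P_\lambda$ to an
explicit function $P_\lambda^\infty$ is
$O(e^{-\epsilon\, m(\lambda)/2})$ in general, and
$O(\lambda_1^N e^{-\epsilon\, m(\lambda)})$ if all the $P_\lambda$ are
mutually orthogonal. Here $m(\lambda)$ measures the distance from
$\lambda$ to the walls of the Weyl chamber. We prove the bound
$O(e^{-\epsilon\, m(\lambda)})$ in all cases, by a simpler argument.

Two ingredients of \cite{die}, which in turn builds on \cite{rui}, are
retained and reproved below: a constant term computation, and the
approximation of $P_\lambda^\infty$ by truncation of Taylor series.
The simplification occurs in the other two steps.

First, we observe that $P_\lambda$ is at least as close to
$P_\lambda^\infty$ as any monic polynomial of degree $\lambda$ is. This
is a variant of Szeg\H{o}'s classical extremal argument
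\cite[Chs.~XI, XII]{sze}. It replaces the norm estimate, the estimate
of the leading coefficient, the termwise bounds and the dimension
count of \cite[Props.~5.5, 5.6 and Lemmas~6.1, 6.2]{die}, and it is
the source of the better error bound.

Second, the truncation must be shown to be monic of degree $\lambda$.
This is the longest step in \cite{die}, where it rests on iterated
estimates for signed partial sums (Lemma~5.3 there). A later
treatment for reduced root systems, by van Diejen, de la Maza and
Ryom-Hansen \cite{dmr}, uses saturated sets of weights and convex hulls
of Weyl orbits. Both pass through Weyl characters. Here the degree and
the leading coefficient are read off from the one line \eqref{key},
obtained by measuring the exponents from their center
$\lambda+\rho-m\rho$. This device has precedents. For $m=1$ it is the
Weyl invariance of the set of vectors $\frac12\sum_{\alpha>0}\pm\alpha$,
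used by Kostant \cite{kos} and, for the Hall-Littlewood polynomials, by
Macdonald \cite[\S 10]{mac}; the shifted weight itself also occurs in
\cite{dmr}.

Section \ref{sec2} fixes the setting and Section \ref{sec3} states the
results, which are applied to Koornwinder's weight in Section
\ref{sec4}. Section \ref{sec5} contains three propositions, from which
the theorems are deduced in Section \ref{sec6}. The proofs use no
result from the works just cited.

\section{The Orthogonal Polynomials}\label{sec2}
\subsection{Dominance Order}
The hyperoctahedral group $W$, of order $2^NN!$, acts on
$\mathbb{R}^N$ by permutations and sign changes of the coordinates. For
$\mu,\nu\in\mathbb{R}^N$ write
\begin{equation*}
\mu\preceq\nu\quad\Longleftrightarrow\quad
\mu_1+\cdots+\mu_\ell\leq\nu_1+\cdots+\nu_\ell
\quad(\ell=1,\ldots,N).
\end{equation*}
Such inequalities may be added, and multiplied by nonnegative scalars.
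Put
\begin{equation*}
\Lambda=\{\lambda\in\mathbb{Z}^N\mid
\lambda_1\geq\cdots\geq\lambda_N\geq0\},\qquad
m(\lambda)=\min_{1\leq j\leq N}(\lambda_j-\lambda_{j+1}),
\end{equation*}
where $\lambda_{N+1}=0$. For $\lambda\in\Lambda$ and $w\in W$ we have
\begin{equation}\label{orbit}
w\lambda\preceq\lambda,\qquad\text{strictly if $m(\lambda)>0$ and
$w\neq\mathrm{Id}$}.
\end{equation}
Indeed, a signed sum of $\ell$ parts of $\lambda$ is at most the sum
of the $\ell$ largest parts, and only the identity fixes a vector with
distinct positive coordinates.

In terms of the standard basis $\mathbf{e}_1,\ldots,\mathbf{e}_N$, let
\begin{gather*}
R_+=\{\mathbf{e}_j\pm\mathbf{e}_k\mid 1\leq j<k\leq N\}\cup
\{2\mathbf{e}_j\mid 1\leq j\leq N\},\\
\rho=\tfrac12\sum_{\alpha\in R_+}\alpha=(N,N-1,\ldots,1).
\end{gather*}
Every $\alpha\in R_+$ satisfies $\alpha\succ0$, and every $w\in W$
permutes $R_+$ up to signs.

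\subsection{Symmetric Polynomials}
On the torus $\mathbb{T}_N=\mathbb{R}^N/(2\pi\mathbb{Z})^N$ we write
$z_j=e^{ix_j}$ and $\z^\nu=z_1^{\nu_1}\cdots z_N^{\nu_N}$ for
$\nu\in\mathbb{Z}^N$. The group acts on functions by
$(wf)(\x)=f(w^{-1}\x)$, so that $w\z^\nu=\z^{w\nu}$. We denote the
Fourier coefficient of $\z^\nu$ in $f$ by $[f]_\nu$, and call $\nu$ an
\emph{exponent} of $f$ if $[f]_\nu\neq0$.

The orbit sums $m_\mu=\sum_{\nu\in W\mu}\z^\nu$, $\mu\in\Lambda$, form
a basis of the space $\A$ of $W$-invariant trigonometric polynomials.
For $\lambda\in\Lambda$, let $\A_\lambda$ be the span of the $m_\mu$
with $\mu\preceq\lambda$. By \eqref{orbit}, it consists of those
$f\in\A$ whose exponents are all $\preceq\lambda$. We call
$f\in\A_\lambda$ \emph{monic} if $[f]_\lambda=1$.

\subsection{Weight Functions and Orthogonality}
Our assumptions are those of \cite{die}. For $p=0,1$, let
\begin{equation*}
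\hat c_p(z)=1+\sum_{n\geq1}a_{n,p}\,z^n\qquad(a_{n,p}\in\mathbb{R})
\end{equation*}
be analytic on a disc $|z|\leq\varrho_p$ with $\varrho_p>1$, and
without zeros on $|z|\leq1$. Fix $\epsilon>0$ such that
\begin{equation}\label{decay}
a_{n,0}=O(e^{-\epsilon n}),\qquad a_{n,1}=O(e^{-\epsilon n/2}).
\end{equation}
By Cauchy's estimates this holds throughout the range
$0<\epsilon\leq\min(\log\varrho_0,2\log\varrho_1)$ considered in
\cite{die}. Define
\begin{subequations}
\begin{gather}
\Ch=\prod_{1\leq j<k\leq N}\hat c_0(z_j^{-1}z_k^{-1})\,
\hat c_0(z_j^{-1}z_k)\prod_{1\leq j\leq N}\hat c_1(z_j^{-1}),
\label{chat}\\
\Cf=\Ch\prod_{\alpha\in R_+}(1-\z^{-\alpha})^{-1},\label{cfun}\\
\Delta(\x)=\frac{1}{|W|\,\Cf(\x)\,\Cf(-\x)}
=\frac{1}{|W|\,|\Cf(\x)|^2}.\label{weight}
\end{gather}
\end{subequations}
The weight $\Delta$ is continuous and almost everywhere positive. It
is $W$-invariant, being of the form
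$\prod_{j<k}u(x_j+x_k)u(x_j-x_k)\prod_jv(x_j)$ with $u$ and $v$ even.
We work in the $L^2$-space with inner product
\begin{equation*}
\langle f,g\rangle_\Delta=\frac1{(2\pi)^N}\int_{\mathbb{T}_N}
f\,\overline{g}\,\Delta\,\mathrm{d}\x
\end{equation*}
and norm $\|\cdot\|_\Delta$. For $\lambda\in\Lambda$, the polynomial
$P_\lambda$ is the unique element of $\A_\lambda$ with
\begin{equation}\label{op}
\langle P_\lambda,m_\mu\rangle_\Delta=0\quad(\mu\prec\lambda),\qquad
\|P_\lambda\|_\Delta=1,\qquad[P_\lambda]_\lambda>0.
\end{equation}

\section{Asymptotic Formulas}\label{sec3}
The asymptotic function attached to $\lambda\in\Lambda$ is
\begin{equation}\label{asf}
P_\lambda^\infty=\sum_{w\in W}w(\z^\lambda\,\Cf).
\end{equation}
It has finite norm, since each term has norm $|W|^{-1/2}$. For an
integer $m\geq0$, define $\Ch^{(m)}$, $\Cf^{(m)}$ and $P_\lambda^{(m)}$
by \eqref{chat}, \eqref{cfun} and \eqref{asf}, with $\hat c_0$ and
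$\hat c_1$ replaced by their Taylor polynomials of orders $m$ and $2m$,
respectively. The weight $\Delta$ is never truncated.

\begin{theorem}[Asymptotic Formula]\label{main:thm}
For every $\lambda\in\Lambda$,
\begin{equation}\label{bound}
\|P_\lambda-P_\lambda^\infty\|_\Delta\leq|W|^{1/2}\,
\max_{\mathbb{T}_N}\,\bigl|1-\Ch^{(m(\lambda))}/\Ch\bigr|
\leq K\,e^{-\epsilon\,m(\lambda)},
\end{equation}
with a constant $K$ independent of $\lambda$.
\end{theorem}

This contains the bounds $O(e^{-\epsilon\,m(\lambda)/2})$ and
$O(\lambda_1^Ne^{-\epsilon\,m(\lambda)})$ of
\cite[Thms.~3.1, 3.2]{die}. As $m(\ell\lambda)=\ell\,m(\lambda)$, it
also gives \cite[Cor.~3.3]{die} without the orthogonality hypothesis
and without the factor $\ell^N$.

\begin{corollary}[Asymptotics Along Rays]
If $\lambda\in\Lambda$ and $m(\lambda)>0$, then
\begin{equation*}
\|P_{\ell\lambda}-P_{\ell\lambda}^\infty\|_\Delta
=O(e^{-\epsilon\,m(\lambda)\,\ell})\quad\text{as}\;\;\ell\to\infty.
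\end{equation*}
\end{corollary}

The exact formula of \cite[Thm.~3.4]{die} comes out of the same
argument.

\begin{theorem}[Exact Formula]\label{exact:thm}
Suppose that $\hat c_0$ and $\hat c_1$ are polynomials of degrees at
most $M$ and $2M$, respectively. Then
$P_\lambda=P_\lambda^\infty/\|P_\lambda^\infty\|_\Delta$ for
$m(\lambda)\geq M-1$, and $P_\lambda=P_\lambda^\infty$ for
$m(\lambda)\geq M$.
\end{theorem}

Both theorems remain true if the monomials are orthogonalized in
lexicographic order (Subsection \ref{lex:sub}).

The exponential rate in \eqref{bound} cannot be improved in general.
Take $N=1$, $\hat c_0=1$ and $\hat c_1(z)=(1-qz^2)^{-1}$ with $0<q<1$,
so that \eqref{decay} holds with $e^{-\epsilon}=q$. The coefficient of
$z^{n+3}$ in
\begin{equation*}
(z-z^{-1})P_n^\infty=\sum_{k\geq0}q^k\,(z^{n+1-2k}-z^{2k-n-1})
\end{equation*}
is $-q^{n+2}$, while in $(z-z^{-1})P_n$ it is zero. Since
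$\Delta\geq\frac12(1-q)^2|z-z^{-1}|^2$, Bessel's inequality gives
$\|P_n-P_n^\infty\|_\Delta\geq2^{-1/2}(1-q)\,q^{n+2}$.

\section{Application to Koornwinder-Macdonald Polynomials}\label{sec4}
Let $0<q<1$ and $-1<t,t_0,\ldots,t_3<1$, and write
$(z;q)_\infty=\prod_{n\geq0}(1-zq^n)$. The normalized
Koornwinder-Macdonald polynomials \cite{koo} are the $P_\lambda$ for
\begin{equation*}
\hat c_0(z)=\frac{(tz;q)_\infty}{(qz;q)_\infty},\qquad
\hat c_1(z)=\frac{\prod_{r=0}^3(t_rz;q)_\infty}{(qz^2;q)_\infty}.
\end{equation*}
These meromorphic functions have no zeros on $|z|\leq1$. They are
analytic on $|z|<q^{-1}$ and $|z|<q^{-1/2}$, respectively, with at most
simple poles on the boundary circles. Subtracting the principal parts
at these poles shows that $a_{n,0}=O(q^n)$ and $a_{n,1}=O(q^{n/2})$.
Theorem \ref{main:thm} therefore applies with $\epsilon=\log(1/q)$ and
sharpens \cite[Cor.~4.1]{die} as follows.

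\begin{corollary}[Koornwinder-Macdonald Asymptotics]
The normalized Koornwinder-Macdonald polynomials satisfy
\begin{equation*}
\|P_\lambda-P_\lambda^\infty\|_\Delta=O(q^{m(\lambda)})
\quad\text{as}\;\;m(\lambda)\to\infty.
\end{equation*}
\end{corollary}

\section{Properties of the Asymptotic Functions}\label{sec5}
We will use the following remark twice. Let
$g=1+\sum_{\nu\prec0}g_\nu\z^\nu$ be absolutely convergent, and let $f$
be a trigonometric polynomial with no exponent $\succ\mu$. Then
\begin{equation}\label{top}
[fg]_\mu=[f]_\mu+\sum_{\nu\prec0}g_\nu\,[f]_{\mu-\nu}=[f]_\mu.
\end{equation}
The first use is in the constant term computation of
\cite[Prop.~5.1]{die}.

\begin{proposition}[Reproducing Property]\label{rep:prp}
If $\lambda\in\Lambda$ and $f\in\A$ has no exponent $\succ\lambda$, then
\begin{equation*}
\langle f,P_\lambda^\infty\rangle_\Delta=[f]_\lambda.
\end{equation*}
\end{proposition}
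\begin{proof}
By the $W$-invariance of $f$ and $\Delta$, and by \eqref{weight},
\begin{equation*}
\langle f,P_\lambda^\infty\rangle_\Delta
=|W|\,\langle f,\z^\lambda\Cf\rangle_\Delta
=\frac1{(2\pi)^N}\int_{\mathbb{T}_N}\frac{f}{\Cf}\,\z^{-\lambda}\,
\mathrm{d}\x=[f/\Cf]_\lambda.
\end{equation*}
The functions $1/\hat c_p$ are analytic on the closed unit disc and
equal to $1$ at the origin. As $\alpha\succ0$ for $\alpha\in R_+$, it
follows that \eqref{top} applies with $g=1/\Cf$.
\end{proof}

\begin{proposition}[Comparison]\label{comp:prp}
If $\lambda\in\Lambda$ and $Q\in\A_\lambda$ is monic, then
\begin{equation*}
\|P_\lambda-P_\lambda^\infty\|_\Delta\leq
\|Q-P_\lambda^\infty\|_\Delta.
\end{equation*}
\end{proposition}
\begin{proof}
Let $a=[P_\lambda]_\lambda>0$. The difference $Q-P_\lambda/a$ is a
combination of the $m_\mu$ with $\mu\prec\lambda$, so it is orthogonal
to $P_\lambda$. Hence $\|Q\|_\Delta\geq1/a$. Proposition \ref{rep:prp}
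gives $\langle Q,P_\lambda^\infty\rangle_\Delta=1$ and
$\langle P_\lambda,P_\lambda^\infty\rangle_\Delta=a$. When the two
squared norms are expanded, the term $\|P_\lambda^\infty\|_\Delta^2$
cancels and we are left with
\begin{align*}
\|Q-P_\lambda^\infty\|_\Delta^2-\|P_\lambda-P_\lambda^\infty\|_\Delta^2
&=(\|Q\|_\Delta^2-2)-(1-2a)\\
&\geq a^{-2}+a+a-3\geq0,
\end{align*}
by the inequality of the arithmetic and geometric means.
\end{proof}

It remains to find a good $Q$. The truncation provides one (cf.\
\cite[Prop.~5.4]{die}).

\begin{proposition}[Triangularity]\label{tri:prp}
Let $\lambda\in\Lambda$ and $0\leq m\leq m(\lambda)+1$. Then
$P_\lambda^{(m)}\in\A_\lambda$. If $m\leq m(\lambda)$, then
$P_\lambda^{(m)}$ is monic.
\end{proposition}
\begin{proof}
We first clear denominators. With $y_j=z_j+z_j^{-1}$, the product
\begin{equation*}
\delta=\z^\rho\prod_{\alpha\in R_+}(1-\z^{-\alpha})
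=\prod_{j}(z_j-z_j^{-1})\prod_{j<k}(y_j-y_k)
\end{equation*}
satisfies $w\delta=\det(w)\,\delta$. Thus $\delta P_\lambda^{(m)}$ is
the trigonometric polynomial
\begin{equation*}
F=\sum_{w\in W}\det(w)\,w\bigl(\z^{\lambda+\rho}\,\Ch^{(m)}\bigr).
\end{equation*}
Being odd in each $x_j$, it equals $\prod_j(z_j-z_j^{-1})$ times a
polynomial in $y_1,\ldots,y_N$. That polynomial is antisymmetric, hence
divisible by $\prod_{j<k}(y_j-y_k)$. So
$P_\lambda^{(m)}=F/\delta\in\A$.

Next we bound the exponents of $F$. Put $\kappa=\lambda+\rho-m\rho$.
Then $m(\kappa)=m(\lambda)+1-m\geq0$, so $\kappa\in\Lambda$. Every
exponent of $\z^{\lambda+\rho}\Ch^{(m)}$ has the form
\begin{equation*}
\nu=\lambda+\rho-\sum_{\alpha\in R_+}n_\alpha\alpha
=\kappa+\sum_{\alpha\in R_+}\bigl(\tfrac m2-n_\alpha\bigr)\alpha,
\qquad0\leq n_\alpha\leq m,
\end{equation*}
where $n_\alpha$ may be a half-integer if $\alpha=2\mathbf{e}_j$. Since
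$w\in W$ permutes $R_+$ up to signs, there are numbers $s_\alpha$ with
$|s_\alpha|\leq m/2$ such that
\begin{equation}\label{key}
w\nu=w\kappa+\sum_{\alpha\in R_+}s_\alpha\alpha
\;\preceq\;w\kappa+m\rho\;\preceq\;\kappa+m\rho=\lambda+\rho,
\end{equation}
where the second inequality is \eqref{orbit}. So all exponents of $F$
are $\preceq\lambda+\rho$. If $m\leq m(\lambda)$, then $m(\kappa)>0$ and
the second inequality is strict for $w\neq\mathrm{Id}$. In that case
$[F]_{\lambda+\rho}=[\Ch^{(m)}]_0=1$.

Finally, apply \eqref{top} to $f=P_\lambda^{(m)}$ and
$g=\z^{-\rho}\delta$. If $\mu$ is a maximal exponent of $f$, then
$[F]_{\mu+\rho}=[f]_\mu\neq0$, and so $\mu\preceq\lambda$. Every
exponent lies below a maximal one, whence $f\in\A_\lambda$. We may now
take $\mu=\lambda$ in \eqref{top} and get
$[f]_\lambda=[F]_{\lambda+\rho}$, which equals $1$ for
$m\leq m(\lambda)$.
\end{proof}

\section{Proofs of the Theorems}\label{sec6}
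\subsection{Proof of Theorem \ref{main:thm}}
Let $m=m(\lambda)$. By Proposition \ref{tri:prp} we may take
$Q=P_\lambda^{(m)}$ in Proposition \ref{comp:prp}. The triangle
inequality, the $W$-invariance of $\Delta$ and \eqref{weight} then give
\begin{align*}
\|P_\lambda-P_\lambda^\infty\|_\Delta
&\leq\|P_\lambda^{(m)}-P_\lambda^\infty\|_\Delta
\leq|W|\,\|\Cf^{(m)}-\Cf\|_\Delta\\
&\leq|W|^{1/2}\max_{\mathbb{T}_N}\,\bigl|1-\Ch^{(m)}/\Ch\bigr|.
\end{align*}
By \eqref{decay}, the tails $\sum_{n>m}|a_{n,0}|$ and
$\sum_{n>2m}|a_{n,1}|$ are $O(e^{-\epsilon m})$, and the $\hat c_p$ are
bounded away from zero on the unit circle. So each of the $N^2$ factors
of $\Ch^{(m)}/\Ch$ is $1+O(e^{-\epsilon m})$ uniformly on
$\mathbb{T}_N$, and the same holds for their product. \qed

\subsection{Proof of Theorem \ref{exact:thm}}
For $m(\lambda)\geq M$ the middle term of \eqref{bound} vanishes. For
$m(\lambda)\geq M-1$, the function $P_\lambda^\infty=P_\lambda^{(M)}$
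lies in $\A_\lambda$ by Proposition \ref{tri:prp}, and it is orthogonal
to the $m_\mu$ with $\mu\prec\lambda$ by Proposition \ref{rep:prp}. It
is therefore a multiple of $P_\lambda$. The factor is
$\langle P_\lambda^\infty,P_\lambda\rangle_\Delta=[P_\lambda]_\lambda>0$,
so it equals $\|P_\lambda^\infty\|_\Delta$. \qed

\subsection{The Lexicographic Order}\label{lex:sub}
Let $\dot{\mathcal{A}}^W_\lambda$ and $\dot P_\lambda$ be defined like
$\A_\lambda$ and $P_\lambda$, but with the monomials $m_\mu$ ordered
lexicographically. This order refines $\preceq$. Hence the
finite-dimensional space $\dot{\mathcal{A}}^W_\lambda$ contains
$\A_\lambda$, and by \eqref{orbit} none of its elements has an exponent
$\succ\lambda$. Proposition \ref{rep:prp} thus applies to all of
$\dot{\mathcal{A}}^W_\lambda$, and the proofs of Proposition
\ref{comp:prp} and of both theorems carry over to $\dot P_\lambda$, with
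the same constant $K$. In particular, under the hypothesis of Theorem
\ref{exact:thm} we have $P_\lambda=\dot P_\lambda$ whenever
$m(\lambda)\geq M-1$, so these polynomials are mutually orthogonal, as
noted in \cite[\S 3]{die}.

\end{document}
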